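\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Strong asymptotics at every multi-index for multiple orthogonal polynomials associated with the exponential integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the type II multiple orthogonal polynomials $P_{n,m}$, of degree $N=n+m$, for the Nikishin system $(x^\alpha e^{-x},x^\alpha E_{\nu+1}(x))$. Van Assche and Wolfs found their asymptotic zero distribution in the range $m\leq n+1$, where they are hypergeometric. We show that outside this range the largest distance between corresponding zeros of $P_{n,m}$ and $P_{m-1,n+1}$ is $N^{\BO(1)}e^{-NI(n/N)}$, with an explicit rate $I$ that cannot be improved. We then prove strong asymptotics, both away from the zeros and in the oscillatory region, uniformly over all multi-indices. This locates each zero in the bulk up to a vanishing fraction of the spacing. We also determine the behavior of the smallest and largest zeros.
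\end{abstract}

\section{Introduction}

A multiple orthogonal polynomial divides its orthogonality conditions among several weights, see \cite[Chapter 23]{Ismail}. For two weights $(w_1,w_2)$ on $(0,\infty)$ and a multi-index $(n,m)$, the type II polynomial $P_{n,m}$ is the monic polynomial of degree $N=n+m$ for which
$$\int_0^\infty P_{n,m}(x)x^kw_1(x)\,dx=0\quad (0\le k<n),\qquad \int_0^\infty P_{n,m}(x)x^kw_2(x)\,dx=0\quad (0\le k<m).$$
The weights form a Nikishin system if $w_2/w_1$ is the Stieltjes transform of a weight on the negative real line. Such systems are perfect \cite{FidLop}: every $P_{n,m}$ exists and is unique. It has $N$ simple positive zeros, which we denote by $x_1^{n,m}<\dots<x_N^{n,m}$.
\medbreak

We will work with the weights introduced by Van Assche and Wolfs \cite{VAW},
$$w_1(x)=x^\alpha e^{-x},\qquad w_2(x)=x^\alpha E_{\nu+1}(x),\qquad E_{\nu+1}(x)=\int_1^\infty\frac{e^{-xt}}{t^{\nu+1}}\,dt.$$
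The parameters are fixed and satisfy $\alpha,\nu,\alpha+\nu>-1$, so that the moments exist and the system is a Nikishin system. We write $\beta=\alpha+\nu+1$ and $\theta=x\frac{d}{dx}$. For $m\leq n+1$, it is shown in \cite[\S3.1--3.2]{VAW} that
\begin{equation}\label{hyp}
P_{n,m}(x)\propto(\theta+\beta)_mL_N^{(\alpha)}(x)\propto{}_2F_2\left(\begin{array}{c}-N,\ m+\beta\\ \alpha+1,\ \beta\end{array};x\right),
\end{equation}
where $L_N^{(\alpha)}$ is the Laguerre polynomial and $(a)_k$ is the Pochhammer symbol. The main asymptotic result there \cite[\S3.4.2]{VAW} is the following. If $m\leq n+1$ and $m/N\to q\in[0,\frac12]$, then the zeros of $P_{n,m}(Nx)$ have a limit distribution on $[0,c]$, where
\begin{equation}\label{c}
c=\frac{2(1-q)^3+9q(1-q)+2(1+q+q^2)^{3/2}}{(1+q)^2}.
\end{equation}
Its density $u$ is explicit and positive on $(0,c)$, and its Stieltjes transform $S(z)=\int_0^c u(x)\,dx/(z-x)$ satisfies
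\begin{equation}\label{cubic}
z^2S^3-z^2S^2+(1-q)zS+q=0.
\end{equation}
In the same range, that article gives a Mehler--Heine formula and the bound $\limsup x_N^{n,m}/N\leq4$.
\medbreak

These polynomials belong to larger hypergeometric families, which were studied on the step-line by Lima \cite{Lima}, near the diagonal by Wolfs \cite{Wolfs} and in a mixed type setting by Ma\~nas \cite{Manas}. Limit distributions of the zeros of such polynomials were described through free convolution in \cite{Wolfs,MMP}. Strong asymptotics are known for Nikishin systems on disjoint compact intervals \cite{Apt} and for Jacobi--Pi\~neiro polynomials \cite{KLS}. We are not aware of any for the present weights.

For $m\geq n+2$ formula \eqref{hyp} fails. This range contains the orthogonal polynomials $P_{0,m}$ for the exponential integral, which Gautschi \cite{Gautschi} investigated numerically. The components of a multi-index can be transposed at the price of changing the Nikishin system \cite{FidLop}, so one expects the limit distribution to be symmetric in $n$ and $m$. We will be interested in finer properties, which turn out to be governed by the shifted reflection
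$$(n,m)\mapsto(m-1,n+1).$$

In Section 2, we will prove that for all $m\geq n+2$
$$N^{-C}e^{-NI(n/N)}\leq\max_k\left(x_k^{n,m}-x_k^{m-1,n+1}\right)\leq N^{C}e^{-NI(n/N)},$$
where, with $s_q=\frac14\bigl(\sqrt{1+10q+q^2}-1+q\bigr)$,
\begin{equation}\label{I}
I(q)=3q\log(1+2s_q)+(2-q)\log(1+s_q)+(1-2q)\log(1-2s_q)
\end{equation}
(Theorem \ref{refl}). In Section 3, we will replace the limit distribution by asymptotic formulas for the polynomials and for individual zeros (Theorems \ref{outer}, \ref{bulk} and \ref{airy}). These hold uniformly as $N\to\infty$, with no restriction on $(n,m)$. The role of the assumption $\nu>-1$ is discussed in Section 4.

Constants $C$ may change from line to line. They, and the constants in $\BO$-terms, may depend on $\alpha$ and $\nu$ but never on the multi-index.

\section{Reflection of the multi-index}

In this section $m\geq n+2$ and $q=n/N$.

\subsection{Ordering of the zeros}

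For integers $j\geq0$, let
$$f_j(x)=(\nu+1)_j\,e^xE_{\nu+j+1}(x)=\frac1{\Gamma(\nu+1)}\int_0^\infty\frac{t^{\nu+j}e^{-t}}{x+t}\,dt,$$
so that $w_2=f_0w_1$ and
\begin{equation}\label{mom}
\int_0^\infty x^kf_j(x)w_1(x)\,dx=\frac{(\nu+1)_j\,\Gamma(k+\alpha+1)}{k+\beta+j}.
\end{equation}
The integral representation gives $xf_j=(\nu+1)_j-f_{j+1}$. Hence
\begin{equation}\label{split}
x^k=x^kf_1+x^{k+1}f_0,\qquad x^kf_j=(-1)^kf_{j+k}+\text{a polynomial of degree}<k.
\end{equation}
By a \emph{list} we mean a finite subsequence of
$$f_0,\ f_1,\ 1,\ xf_0,\ xf_1,\ x,\ x^2f_0,\ x^2f_1,\ x^2,\ \dots$$
A list is \emph{proper} if it contains no $x^kf_1$. We will need an analogue of the total nonnegativity of Hurwitz matrices \cite{Asner}. We write $\Delta(x)=\prod_{i<j}(x_j-x_i)$.

\begin{lem}\label{TP}
If $(\varphi_1,\dots,\varphi_L)$ is a list and $0<x_1<\dots<x_L$, then $\det[\varphi_j(x_i)]\geq0$. The inequality is strict for proper lists.
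\end{lem}
\begin{proof}
We first prove strict positivity for all subsequences of $f_0,f_1,xf_0,xf_1,\dots$. By Fekete's criterion \cite[Chapter 2]{Karlin}, all minors of a matrix are positive if those with consecutive rows and columns are. It therefore suffices to take consecutive functions, and after dividing by a power of $x$ we may start at $f_0$ or $f_1$.

Whenever the column $x^kf_1$ is followed by $x^{k+1}f_0$, we add the latter to the former and get $x^k$. Every remaining column $x^kf_j$ is now preceded by exactly $k$ monomials $1,\dots,x^{k-1}$. By \eqref{split} we can replace it by $(-1)^kf_{j+k}$, and the sign disappears when we move it in front of these monomials. We end up with columns $f_a,\dots,f_{a+M-1},1,\dots,x^{L-M-1}$, where $a\in\{0,1\}$. By Andr\'eief's identity and the Cauchy--Vandermonde determinant, their determinant is
$$\int_{0<t_1<\dots<t_M}\frac{\Delta(x)\Delta(t)^2}{\prod_{i,l}(x_i+t_l)}\prod_{l=1}^M\frac{t_l^{\nu+a}e^{-t_l}}{\Gamma(\nu+1)}\,dt_l>0.$$

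For a general list, we expand each monomial by \eqref{split}. Every resulting determinant has two equal columns or is of the kind just treated. For a proper list, the term in which each $x^k$ becomes $x^kf_1$ has no equal columns.
\end{proof}

The moment determinant of a list $\cS=(\varphi_1,\dots,\varphi_L)$ is
$$D_\cS(\alpha)=\det\left[\int_0^\infty x^{i-1}\varphi_jw_1\,dx\right]_{i,j=1}^L=\int_{x_1<\dots<x_L}\Delta(x)\det[\varphi_j(x_i)]\prod_{i=1}^Lw_1(x_i)\,dx_i\geq0.$$
Suppose that $\cS$ is proper. Then it is a Chebyshev system, so a non-zero real polynomial orthogonal to every $\varphi_jw_1$ has at least $L$ sign changes on $(0,\infty)$. There is a unique monic polynomial $P_\cS$ of degree $L$ with this orthogonality. By Cramer's rule, its zeros $x_1(\cS)<\dots<x_L(\cS)$ satisfy
\begin{equation}\label{prod}
\prod_{k=1}^Lx_k(\cS)=\frac{D_\cS(\alpha+1)}{D_\cS(\alpha)}.
\end{equation}
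The next proof is the usual Wronskian argument for interlacing, see \cite{HanVA,KV}.

\begin{lem}\label{order}
Suppose that the proper list $\cS'$ arises from the proper list $\cS$ by exchanging a function $\varphi$ for a later function $\tilde\varphi$. Then $x_k(\cS)<x_k(\cS')$ for all $k$.
\end{lem}
\begin{proof}
Let $\cT=\cS\cap\cS'$. Then $P_\cS-P_{\cS'}=\kappa P_\cT$ for some constant $\kappa$. Integration against $\tilde\varphi w_1$ gives $\kappa=D_{\cS\cup\cS'}D_\cT/(D_\cS D_{\cS'})>0$; the signs caused by reordering cancel because $\varphi$ precedes $\tilde\varphi$.

A non-trivial real combination of $P_\cS$ and $P_\cT$ has degree at most $L$ and at least $L-1$ sign changes, so it has no multiple real zero. The Wronskian of $P_\cS$ and $P_\cT$ thus has no real zero. Hence $P_\cS/P_\cT$ increases from $-\infty$ to $\infty$ on each of the $L$ intervals into which its poles divide the real line. On the $k$-th interval, it equals $0$ at $x_k(\cS)$ and $\kappa$ at $x_k(\cS')$.
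\end{proof}

\subsection{Moment determinants}

For $n\leq\ell\leq m-1$, we consider two proper lists of length $N$,
\begin{align*}
\cE_\ell&=\{x^i: i<m-1\}\cup\{x^if_0: i<n\text{ or }i=\ell\},\\
\cF_\ell&=\{x^i: i<\ell\}\cup\{x^if_0: i<n\text{ or }\ell\leq i<m\}.
\end{align*}
We have $P_{\cE_n}=P_{m-1,n+1}$ and $P_{\cF_n}=P_{n,m}$. Larger values of $\ell$ will be useful when $n$ is small. The first list always gives a hypergeometric polynomial:
\begin{equation}\label{PE}
P_{\cE_\ell}=\frac{(\theta+\beta+\ell)P_{m,n}}{N+\beta+\ell}\propto\sum_{k=0}^N(-1)^k\binom Nk\frac{(k+\beta)_n(k+\beta+\ell)}{\Gamma(k+\alpha+1)}x^k.
\end{equation}
Indeed, by \eqref{split} the span of $\cE_\ell$ does not change if each $x^if_0$ is replaced by $f_i$. By \eqref{mom}, every orthogonality integral is then an $N$-th difference of a polynomial in $k$ of degree less than $N$.

The exchanges $x^{j-1}\to x^jf_0$, for $\ell<j<m$, turn $\cE_\ell$ into $\cF_\ell$. The exchanges $x^jf_0\to x^j$, for $j=n,\dots,m-1$, lead from $\cF_n$ via $\cF_\ell$ to the list of $P_{m,n}$. Lemma \ref{order} therefore gives
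\begin{equation}\label{sand}
x_k(\cE_\ell)\leq x_k(\cF_\ell),\qquad x_k^{m-1,n+1}<x_k^{n,m}\leq x_k(\cF_\ell)<x_k^{m,n}.
\end{equation}
As all zeros move in the same direction, it is enough to compare their products. In view of \eqref{prod}, we will study $\rho(\alpha)=D_{\cF_\ell}(\alpha)/D_{\cE_\ell}(\alpha)$. For $\ell<j<m$, let $C_j(\alpha)D_{\cE_\ell}(\alpha)$ be the moment determinant of $\cE_\ell$ with $x^{j-1}$ replaced by $x^{j-1}f_1$.

\begin{lem}\label{union}
One has $1-\sum_{\ell<j<m}C_j\leq\rho\leq1$ and, integrating over a large circle,
\begin{equation}\label{Cj}
C_j=\frac1{2\pi i}\oint\frac{(j-\ell)B_j(v)}{(v-\ell)(v-j)}\,dv,\qquad B_j(v)=\frac{(v+\beta)_N}{(j+\beta)_N}\frac{(j-n+1)_n}{(v-n+1)_n}\frac{(\nu+1)_j}{(v-j+\nu+1)_j}.
\end{equation}
\end{lem}
\begin{proof}
Write $x^{j-1}=x^{j-1}f_1+x^jf_0$ for each $\ell<j<m$. This gives $D_{\cE_\ell}=\sum_UD_U$, where $U$ is the set of those $j$ for which the first summand is chosen. Each $D_U$ is the moment determinant of a list, so $D_U\geq0$. Moreover $D_\emptyset=D_{\cF_\ell}$ and $\sum_{U\ni j}D_U=C_jD_{\cE_\ell}$. The two inequalities follow.

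By Cramer's rule, $C_j$ is the coefficient of the member $x^{j-1}$ in the combination of $\cE_\ell$ that has the same first $N$ moments against $w_1$ as $x^{j-1}f_1$. Let $J=\{0,\dots,n-1,\ell\}$, and let $\sum_{i<m-1}\mu_ix^i+\sum_{i\in J}\mu_i'f_i$ have the same first $N$ moments as $f_j$. Since $\ell<j$, it follows from \eqref{split} that $C_j=(-1)^{j-1}\mu_{j-1}$.

Put $\pi_i(v)=(v-i+\nu+1)_i$. We divide the $k$-th moment by $\Gamma(k+\alpha+1)$ and use \eqref{mom} to see that
$$T(v)=\sum_{i<m-1}(-1)^i\mu_i\pi_i(v)-\sum_{i\in J}\mu_i'\frac{(\nu+1)_i}{v-i}+\frac{(\nu+1)_j}{v-j}$$
vanishes at $v=-\beta-k$ for $0\leq k<N$. The numerator of $T$ has degree at most $N$, so it is a multiple of $(v+\beta)_N$. The residue at $j$ fixes this multiple and shows that $T/\pi_j$ is the integrand in \eqref{Cj}. Finally, only the term containing $\mu_{j-1}$ contributes to the integral of $T/\pi_j$, because the others are polynomials or $\BO(v^{-2})$.
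\end{proof}

\subsection{Exponential rate}

For $q<s<1-q$ and $t>s$, we put
$$r(t)=\frac{t^3}{(t+1)(t-q)},\qquad \Lambda(s,t)=\int_s^t\log\frac{\tau-s}{r(\tau)}\,d\tau,\qquad\lambda(s)=\inf_{t>s}\Lambda(s,t).$$
Explicitly, $\Lambda(s,t)=\psi(t)-\psi(s)+(t-s)\log(t-s)$ with
$$\psi(t)=(t+1)\log(t+1)+(t-q)\log(t-q)-3t\log t.$$
The function $\lambda$ will describe the size of the $C_j$. We first find its maximum.

\begin{lem}\label{rate}
The infimum $\lambda(s)$ is attained, $\lambda(s)\leq-s^2/2$, and
$$\max_{n<j<m}N\lambda(j/N)=-NI(q)+\BO(\log N).$$
\end{lem}
\begin{proof}
For $\tau\geq s$ we have $r(\tau)\geq\tau^2/(\tau+1)\geq s^2/2$. Taking $t=s+s^2/2$ gives $\lambda(s)\leq-s^2/2$. The decomposition
\begin{equation}\label{pf}
t-r(t)=1-q-\frac1{1+q}\left(\frac1{t+1}+\frac{q^3}{t-q}\right)
\end{equation}
shows that $r$ is strictly convex and that $t-r(t)$ increases to $1-q$. Hence the infimum is attained at the unique solution $t=t(s)$ of $t-s=r(t)$, which increases with $s$. Differentiation gives
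$$\lambda'(s)=\log r(s)-\log r(t(s)).$$
By convexity, the slope of $r$ between $s$ and $t(s)$ increases with $s$. A zero of $\lambda'$ is therefore a global maximum of $\lambda$.

If $q>0$, then $s=s_q$ lies in $(q,\frac12)$ and $q=2s(1+2s)/(3+2s)$. For $t=s(1+2s)/((1-2s)(1+s))$, substitution gives $r(s)=r(t)=t-s$ and
$$\frac{t+1}{s+1}=\frac1{(1-2s)(1+s)^2},\qquad\frac{t-q}{s-q}=\frac{(1+2s)^3}{(1-2s)^2(1+s)}.$$
The maximum is thus $\lambda(s_q)=\log\frac{t+1}{s+1}-q\log\frac{t-q}{s-q}=-I(q)$. If $q=0$, then $r$ is increasing, so $\lambda'<0$ and $\sup\lambda=\lambda(0+)=0=-I(0)$.

It remains to pass to the points $j/N$, one of which lies within $1/N$ of $s_q$. By \eqref{pf} we have $r(t(s))=t(s)-s\leq1/(1-q-s)$. Together with $r(s)\leq1/(s-q)$ and the lower bound on $r$, this gives
$$|\lambda'(s)|\leq C\bigl(1+|\log(s-q)|+|\log(1-q-s)|\bigr).$$
The integral of this bound over an interval of length $1/N$ is $\BO(N^{-1}\log N)$.
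\end{proof}

\begin{lem}\label{est}
One has $C_j(\alpha)\leq N^Ce^{N\lambda(j/N)}$, with $C$ independent of $\ell$ and $j$. If $\ell=n$, then also $C_j(\alpha)-C_j(\alpha+1)\geq N^{-C}e^{N\lambda(j/N)}$.
\end{lem}
\begin{proof}
For fixed $a>0$ we have $\log(x+a)_k=\int_x^{x+k}\log t\,dt+\BO(\log N)$, uniformly in $x\geq0$ and $0\leq k\leq N$. Consequently
\begin{equation}\label{stir}
\log B_j(v)=N\Lambda(j/N,v/N)+\BO(\log N),\qquad v>j.
\end{equation}
To the right of the poles of $B_j$, and for $v>0$, we also have
\begin{equation}\label{shift}
B_j(v+1)\leq(1+N/\beta)B_j(v).
\end{equation}
In the variable $w=v+\beta$, the integrand of \eqref{Cj} has its zeros in $w\leq0$ and its poles in $0<w\leq j+\beta$. Its Laurent series at infinity therefore has non-negative coefficients. For real $v\geq j+1$, we obtain
$$C_j\leq(v+\beta)\frac{(j-\ell)B_j(v)}{(v-\ell)(v-j)}\leq(N+\beta)B_j(v).$$
The upper bound follows by taking $v=Nt(j/N)+1$ and using \eqref{shift} and \eqref{stir}.

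Now let $\ell=n$ and $d=m-1-j$, and expand
$$G(v)=\frac{j-n}{v-n}B_j(v)=\sum_{l\geq0}\gamma_lw^{d-l}.$$
Raising $\alpha$ by one multiplies $B_j(v)$ by $1-\frac{N(v-j)}{w(N+j+\beta)}$. Hence, by \eqref{Cj},
$$C_j(\alpha)-C_j(\alpha+1)=\frac{N}{N+j+\beta}\,\gamma_d.$$
Up to a positive factor, $(\gamma_l)$ is a convolution of sequences $(1,k,0,0,\dots)$ with $k\geq0$ and of positive geometric sequences. It is thus positive and log-concave \cite[Chapter 8]{Karlin}. For $w_0=\gamma_{d+1}/\gamma_d$, this implies that $w_0\leq\gamma_1/\gamma_0=\BO(N^2)$ and $\gamma_lw_0^{d-l}\leq\gamma_d$ for all $l$. At $w=w_0(d+2)/(d+1)$, the series therefore converges and
$$G(v)\leq\gamma_d\sum_{l\geq0}\left(\frac{d+2}{d+1}\right)^{d-l}\leq e(d+2)\gamma_d.$$
The corresponding $v$ is $\BO(N^2)$ and lies to the right of all poles of $G$, among which are $n$ and $j-1-\nu$. So $v'=v+\lceil\nu+1\rceil$ exceeds $j$, and \eqref{shift} gives $\gamma_d\geq N^{-C}B_j(v')$. The lower bound now follows from \eqref{stir}.
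\end{proof}

We can now prove the reflection property. We write $\delta_k=x_k^{n,m}-x_k^{m-1,n+1}$.

\begin{thm}\label{refl}
There is a constant $C=C(\alpha,\nu)$ such that, for every multi-index with $m\geq n+2$, all $\delta_k$ are positive and
$$N^{-C}e^{-NI(n/N)}\leq\max_{1\leq k\leq N}\delta_k\leq N^Ce^{-NI(n/N)},$$
where $I$ is given by \eqref{I}.
\end{thm}
\begin{proof}
Positivity is contained in \eqref{sand}. By \eqref{hyp}, both $\sum_kx_k^{m,n}$ and $\sum_k1/x_k^{m-1,n+1}$ are $\BO(N^2)$. All zeros involved thus lie in $[N^{-C},N^C]$, and it suffices to prove the bounds for
$$\Sigma=\sum_{k=1}^N\log\frac{x_k^{n,m}}{x_k^{m-1,n+1}}=\log\frac{\rho(\alpha+1)}{\rho(\alpha)},$$
where we take $\ell=n$.

By Lemmas \ref{rate} and \ref{est}, $\varepsilon=\sum_jC_j(\alpha)$ is at most $N^Ce^{-NI(q)}$. If $\varepsilon\leq\frac12$, then Lemma \ref{union} gives $\Sigma\leq-\log(1-\varepsilon)\leq2\varepsilon$. Otherwise, \eqref{sand} and \eqref{PE} give
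$$\Sigma\leq\log\frac{P_{m,n}(0)}{P_{m-1,n+1}(0)}=\log\frac{N+\beta+n}{\beta+n}\leq N^C\varepsilon.$$

For the lower bound, we make just one exchange $x^{j-1}\to x^jf_0$ in $\cE_n$. This multiplies the moment determinant by $1-C_j\in(0,1]$. The remaining exchanges only increase the zeros, so by \eqref{prod}
$$\Sigma\geq\log\frac{1-C_j(\alpha+1)}{1-C_j(\alpha)}\geq C_j(\alpha)-C_j(\alpha+1).$$
We maximize over $j$ and apply Lemmas \ref{rate} and \ref{est} again.
\end{proof}

The rate is positive on $(0,\frac12]$, with $I(q)=\frac{27}4q^2+\BO(q^3)$ as $q\to0$ and $I(\frac12)=\frac32\log3$. The two sets of zeros therefore agree to all orders in $1/N$ if and only if $n^2/(N\log N)\to\infty$. For smaller $n$, we will use the following estimates, in which $x_0^{m,n}=0$.

\begin{prop}\label{small}
There is a constant $K$ such that, for large $N$ and $\ell=\max\{n,\lceil K\sqrt{N\log N}\rceil\}$,
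$$\sum_{k=1}^N\delta_k=\BO(\ell-n+1),\qquad\delta_k\leq(\ell-n)\frac{(x_k^{m,n}-x_{k-1}^{m,n})^2}{x_k^{m,n}}+\BO(N^{-1}).$$
\end{prop}
\begin{proof}
Since $m>N/2$, we have $\ell\leq m-1$ for large $N$. Lemmas \ref{union}--\ref{est} give $1-\rho(\alpha)\leq N^Ce^{-\ell^2/(2N)}\leq N^{-3}$ for a suitable $K$. The ratios $x_k(\cF_\ell)/x_k(\cE_\ell)$ are at least one and their product is at most $1/\rho(\alpha)$. So \eqref{sand} yields
$$x_k(\cE_n)<x_k^{n,m}\leq(1+2N^{-3})\,x_k(\cE_\ell).$$
By \eqref{PE}, $\sum_kx_k(\cE_\ell)=\bigl(1-\frac1{N+\beta+\ell}\bigr)\sum_kx_k^{m,n}$, and the last sum is $\BO(N^2)$. This proves the first estimate.

Again by \eqref{PE}, $x_k(\cE_\ell)$ is the point of $(x_{k-1}^{m,n},x_k^{m,n})$ at which $\sum_ix/(x-x_i^{m,n})$ equals $-\beta-\ell$. On this interval, the derivative of the sum is at most $-x_k^{m,n}/(x_k^{m,n}-x_{k-1}^{m,n})^2$. Comparing $\ell$ with $n$ gives the second estimate.
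\end{proof}

\section{Asymptotic behavior of the polynomials and their zeros}

From now on $(n,m)$ is arbitrary. We put
$$q=\frac{\min\{n,m\}}N,\qquad\sigma=\begin{cases}0,&m\leq n,\\1,&m>n,\end{cases}\qquad b=Nq+\sigma,\qquad P^*=P_{N-b,b}.$$
The polynomial $P^*$ is given by \eqref{hyp}. It equals $P_{n,m}$ if $m\leq n+1$ and $P_{m-1,n+1}$ otherwise. We will first analyze $P^*$, whose zeros we denote by $x_k^*$, and then transfer the results by means of Section 2.

The quantities $c$, $u$ and $S$ in \eqref{c}--\eqref{cubic} are always taken at this value of $q$. They depend continuously on $q\in[0,\frac12]$. By compactness, a uniform estimate only needs to be proved along sequences of multi-indices for which $q$ converges and $\sigma$ is constant. We will assume this in the proofs.

\subsection{Smallest zeros}

Near the origin, the ordering \eqref{sand} is all we need.

\begin{prop}\label{MH}
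As $\min\{n,m\}\to\infty$, one has, locally uniformly in $\C$,
$$\frac{P_{n,m}(x/(qN^2))}{P_{n,m}(0)}\to{}_0F_2\left(\begin{array}{c}-\\ \alpha+1,\ \beta\end{array};-x\right).$$
In particular, $qN^2x_k^{n,m}$ tends to the $k$-th zero of the limit.
\end{prop}
\begin{proof}
The coefficient of $(-x)^j$ on the left is the elementary symmetric function $e_j$ of the numbers $1/(qN^2x_k^{n,m})$. For $P^*$, formula \eqref{hyp} shows that it tends to $1/(j!(\alpha+1)_j(\beta)_j)$. If $m\geq n+2$, the same is true for $P_{m,n}$, and hence for $P_{n,m}$ by \eqref{sand}. The bound $e_j\leq e_1^j/j!$ gives locally uniform convergence, and Hurwitz' theorem applies.
\end{proof}

\subsection{Away from the zeros}

We begin by excluding zeros far beyond $cN$. The proof uses the barrier argument of Marcus, Spielman and Srivastava \cite{MSS}.

\begin{lem}\label{top}
For every $y>N$, one has
$$x_N^*\leq\frac{y(y+\alpha)(y+\beta-1)}{(y-N)(y+b+\beta-1)}.$$
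\end{lem}
\begin{proof}
Let $p$ have degree $N$ and zeros $0<x_1<\dots<x_N$. The function $y_p=\theta p/p$ decreases from $\infty$ to $N$ on $(x_N,\infty)$; let $X_p$ be its inverse. For $p=L_N^{(\alpha)}$, the differential equation reads $y_p^2+\theta y_p+\alpha y_p=x(y_p-N)$, so that $X_p(y)\leq y(y+\alpha)/(y-N)$.

For $a>0$, the zeros of $\tilde p=(\theta+a)p$ are simple and lie in $(0,x_N)$. The function
$$F(x)=\frac x{y_p(x)+a}=\Bigl(\frac ax+\sum_k\frac1{x-x_k}\Bigr)^{-1}$$
is concave for $x>x_N$, and $y_{\tilde p}=x(1-F')/F-a+1$. Take $x=X_p(y)$ and $z=x-F(x)>x_N$. Concavity gives $F(x)\leq F(z)+F'(z)F(x)$, whence $y_{\tilde p}(z)\leq z/F(x)-a+1=y$. Therefore
$$X_{\tilde p}(y)\leq z=X_p(y)\frac{y+a-1}{y+a}.$$
By \eqref{hyp}, it remains to apply this for $a=\beta,\dots,\beta+b-1$.
\end{proof}

It will be convenient to use $\eta(z)=zS(z)$. With $W(\eta)=(\eta-1)(\eta+q)$ and $R(\eta)=\eta^3/W(\eta)$, equation \eqref{cubic} becomes
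$$Q(\eta,z):=\eta^3-zW(\eta)=0,\qquad\text{or}\qquad z=R(\eta).$$
We have $W^2R'=\eta^2(\eta^2-2(1-q)\eta-3q)$. The discriminant of $Q$ is negative for $0<z<c$ and has $c$ as its only positive zero. Hence
$$c=R(\eta_*),\qquad\eta_*=1-q+\sqrt{1+q+q^2}.$$
Taking $y=N\eta_*$ in Lemma \ref{top} gives $x_N^*\leq cN+\BO(1)$. For $m\geq n+2$ the same bound holds for $x_N^{m,n}$, so by \eqref{sand} we always have
\begin{equation}\label{edge}
x_N^*\leq x_N^{n,m}\leq cN+\BO(1).
\end{equation}

Because $R(\eta(z))=z$, none of $\eta$, $W(\eta)$ and $R'(\eta)$ vanishes on $\C\setminus[0,c]$. We can therefore define
$$g(z)=\eta^{-\alpha-\beta}\left(\frac{\eta+q}{1+q}\right)^{\beta+\sigma}\left(\frac{1+q}{3q+2(1-q)\eta-\eta^2}\right)^{1/2},$$
with $\log g$ analytic outside $[0,c]$ and zero at infinity, and
$$A(z)=N^Ng(z)\exp\left(N\int_0^c\log(z-x)\,u(x)\,dx\right).$$

\begin{thm}\label{outer}
Let $\varepsilon>0$. As $N\to\infty$, uniformly over all multi-indices and all $z$ at distance at least $\varepsilon$ from $[0,c]$,
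$$P_{n,m}(Nz)=A(z)\left(1+\BO\bigl(\sqrt{(\log N)/N}\bigr)\right).$$
The error is $\BO(1/N)$ if $m\leq n+1$ or $n\geq K\sqrt{N\log N}$, with $K$ as in Proposition \ref{small}.
\end{thm}
\begin{proof}
By \eqref{hyp}, $p(z)=P^*(Nz)$ satisfies
\begin{equation}\label{ode}
\theta(\theta+\alpha)(\theta+\beta-1)p=Nz(\theta-N)(\theta+b+\beta)p,
\end{equation}
where now $\theta=z\frac d{dz}$. In terms of $Y=\theta p/(Np)$, this is
\begin{multline}\label{ric}
Q(Y,z)+\frac1N\left[(3Y-z)\theta Y+(\alpha+\beta-1)Y^2-(\beta+\sigma)z(Y-1)\right]\\+\frac1{N^2}\left[\theta^2Y+(\alpha+\beta-1)\theta Y+\alpha(\beta-1)Y\right]=0.
\end{multline}
The known zero distribution and \eqref{edge} imply that $Y-\eta\to0$ locally uniformly outside $[0,c]$. There $Q_\eta=WR'\neq0$, so \eqref{ric} gives $Y-\eta=\BO(1/N)$. By Cauchy's estimates, the same holds for the derivatives. We insert this in \eqref{ric} once more and use
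$$Q_\eta=\frac{\eta^3}{\theta\eta},\qquad\frac{3\eta-z}{Q_\eta}=\frac{Q_{\eta\eta}}{2Q_\eta}=\frac{(W^2R')'}{2W^2R'}.$$
The result is
$$N(Y-\eta)=\left(-\frac{(W^2R')'}{2W^2R'}-\frac{\alpha+\beta-1}\eta+\frac{\beta+\sigma}{\eta+q}\right)\theta\eta+\BO(1/N)=\theta\log g+\BO(1/N).$$
This says that $\theta\log(p/A)=\BO(1/N)$. The function $\log(p/A)$ is analytic and zero at infinity, so the maximum principle and an integration give $p=A(1+\BO(1/N))$.

For $m\geq n+2$, we also have
\begin{equation}\label{ratio}
P_{n,m}(Nz)=P^*(Nz)\prod_{k=1}^N\left(1-\frac{\delta_k}{Nz-x_k^*}\right).
\end{equation}
By \eqref{edge} and Proposition \ref{small}, the product is $1+\BO((\ell-n+1)/N)$.
\end{proof}

Observe that $A$ is not symmetric in $n$ and $m$: crossing the diagonal introduces the factor $(\eta+q)/(1+q)$.

\subsection{Zeros in the bulk}

Let $A_+$ and $g_+$ be the boundary values on $(0,c)$ from the upper half-plane. The phase of $A_+$ is
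$$\Phi(x)=\pi N\int_x^cu(t)\,dt+\im\log g_+(x).$$

\begin{thm}\label{bulk}
Let $\varepsilon>0$. As $N\to\infty$, uniformly over all multi-indices and $x\in[\varepsilon,c-\varepsilon]$,
$$P_{n,m}(Nx)=2|A_+(x)|\bigl(\cos\Phi(x)+o(1)\bigr).$$
Moreover, uniformly for all zeros with $x=x_k^{n,m}/N$ in this interval,
$$N\int_0^xu(t)\,dt=k-\frac12+\frac1\pi\im\log g_+(x)+o(1).$$
\end{thm}
\begin{proof}
We first treat $p(z)=P^*(Nz)$ by a Liouville--Green argument in a small disk around a point of $(0,c)$. There the roots $\eta_1,\eta_2,\eta_3$ of $Q$ are analytic and distinct. We label them so that $\eta_1=\eta$ in the upper half of the disk and, for real $x$,
$$\im\eta_1=-\pi xu(x)<0,\qquad\eta_2=\overline{\eta_1},\qquad-q\leq\eta_3\leq0.$$
Since the roots add up to $x$, we have $\re\eta_1\geq x/2$. Define $U=(U_1,U_2,U_3)$ by $N^{-i}\theta^ip=\sum_j\eta_j^iU_j$ for $i=0,1,2$. Then $U\neq0$, $U_2=\overline{U_1}$ on the real line, and \eqref{ode} becomes
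$$U_j'=\frac{N\eta_j}zU_j+\BO(|U|).$$

\emph{Along the real line.} At a zero of $p$ we have $|U_3/U_1|\leq2$. As long as $|U_3/U_1|\leq3$,
$$(U_3/U_1)'=\frac{N(\eta_3-\eta_1)}x\,U_3/U_1+\BO(1),$$
and the coefficient has real part at most $-N/2$. At a distance $d$ to the right of the zero, we thus have $|U_3/U_1|\leq2e^{-Nd/2}+\BO(1/N)$. Since $u>0$, every fixed subinterval contains a zero of $p$ for large $N$. After shrinking the disk, we may therefore assume that $U_3/U_1=\BO(1/N)$ on its real diameter.

\emph{Along vertical lines.} Put $V=U/A$ in the closed upper half-disk. We have $A'/A=N\eta_1/z+\BO(1)$, so on $z=x+it$
$$\frac{dV_j}{dt}=\frac{iN(\eta_j-\eta_1)}zV_j+\BO(|V|).$$
For $j=2,3$, the coefficient has real part at most $-\kappa N$ for some $\kappa>0$, provided the disk is small. Gronwall's inequality gives $|V(x+it)|\leq C|V_1(x)|$. Hence $V_1(x+it)=V_1(x)(1+\BO(t))$ and
\begin{equation}\label{V}
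V_j(x+it)=V_j(x)\exp\left(N\int_x^{x+it}\frac{\eta_j-\eta_1}z\,dz\right)+\BO\left(\frac{|V_1(x)|}N\right),\qquad j=2,3.
\end{equation}
For fixed $t>0$, we know that $V_1+V_2+V_3=p/A\to1$. As $t$ can be arbitrarily small, $V_1(x)\to1$ uniformly. This proves the cosine formula for $P^*$, and also that $(P^*)'(Nx)=\BO(|A_+(x)|)$.

\emph{Numbering of the zeros.} Suppose that $\Phi(x)=\pi l$ for an integer $l$. Then $V_2(x)=\overline{V_1(x)}\to1$, and \eqref{V} gives
$$(p/A)(x+it)=1+e^{-2\pi u(x)Nt}+\BO(t)+o(1).$$
Together with $p/A\to1$ away from the real line, this shows that $\re(p/A)>0$ on the whole half-line $t\geq0$. The arguments of $p$ and $A$, continued from infinity, thus differ by less than $\pi/2$. At $t=0$ they equal $\pi\#\{k:x_k^*>Nx\}$ and $\pi l$. So exactly $l$ zeros lie to the right of $Nx$. Since $\Phi'=-\pi Nu+\BO(1)$, the cosine formula now gives $\Phi(x_k^*/N)=\pi(N-k+\frac12)+o(1)$. This is the second claim for $P^*$. In particular, the spacing of these zeros is bounded above and below by positive constants.

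\emph{The case $m\geq n+2$.} The spacing estimate also applies to $P_{m,n}$, and both $x_k^*$ and $x_k^{n,m}$ lie in $(x_{k-1}^{m,n},x_k^{m,n})$. Proposition \ref{small} therefore gives $\delta_k=\BO(\sqrt{(\log N)/N})$ for the zeros in $[\varepsilon N/2,(c-\varepsilon/2)N]$, which proves the second claim. Let $x_j^*$ be the zero nearest to $Nx$. Using the bound on $\sum_k\delta_k$ for the zeros outside this interval, we get
$$\sum_{k\neq j}\frac{\delta_k}{|Nx-x_k^*|}=\BO\bigl(N^{-1/2}(\log N)^{3/2}\bigr).$$
Hence \eqref{ratio} gives
$$P_{n,m}(Nx)=\left(P^*(Nx)-\delta_j\frac{P^*(Nx)}{Nx-x_j^*}\right)(1+o(1)).$$
The quotient is $\BO(|A_+(x)|)$ by the bound on $(P^*)'$, because $|A_+|$ changes by a bounded factor over distances $\BO(1/N)$. The first claim follows.
\end{proof}

\subsection{Largest zeros}

Let $0>a_1>a_2>\dots$ be the zeros of the Airy function $\Ai$.

\begin{thm}\label{airy}
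For fixed $k\geq1$, uniformly over all multi-indices as $N\to\infty$,
$$x_{N+1-k}^{n,m}=cN+(1+q+q^2)^{1/6}\left(\frac c{\eta_*}\right)^{4/3}a_kN^{1/3}+o(N^{1/3}).$$
\end{thm}
\begin{proof}
The right-hand side is symmetric in $n$ and $m$, so by \eqref{sand} it suffices to consider $P^*$. The function $Y(z)/z$ is the Stieltjes transform of a positive measure. Its $j$-th derivative is thus at most $j!\,|Y/z|/(\im z)^j$ in modulus. On the connected set $|z-c|\leq d$, $\im z\geq\varepsilon N^{-2/3}$, equation \eqref{ric} therefore gives
$$Q(Y,z)=\BO\bigl(N^{-1/3}(1+|Y|^2)\bigr),$$
so $Y$ is within $o(1)$ of a root of $Q$. For small fixed $d$, two roots are close to $\eta_*$ and the third is close to $[-q,0]$. The root $\eta(z)$ is one of the first two, because it exceeds $1$ for $z>c$. Since $Y-\eta\to0$ at $c+id$, it follows by continuity that $Y$ stays near these two roots on the whole set.

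Define $h>0$ by $h^3=R''(\eta_*)/(2cN^2)$. We write $z=c(1+h\xi)$ and $x_j^*=cN(1+h\xi_j)$, and put
$$M(\xi)=\sum_{j=1}^N\frac1{\xi-\xi_j}-Nh\eta_*,\qquad\text{so that}\qquad Y=(1+h\xi)\left(\eta_*+\frac M{Nh}\right).$$
On compact subsets of $\im\xi>0$, we have just shown that $Y-\eta_*\to0$. We also have $|M'|+|M''|\leq C|\im M|$ there. We expand $Q=W(Y)(R(Y)-z)$ around $\eta_*$, note that $3\eta_*-c=W(\eta_*)R''(\eta_*)/2$, and divide \eqref{ric} by $chW(\eta_*)$. This gives
$$M^2+M'-\xi=o(1+|M|^2).$$
Hence $M$ is locally bounded, and each of its limits is $v'/v$ for a solution of $v''=\xi v$. If $v$ were not a multiple of $\Ai$, then $v'/v\sim\xi^{1/2}$ along the ray $\arg\xi=\pi/6$, which contradicts $\im M\leq0$. Thus $M\to\Ai'/\Ai$.

By Stieltjes inversion, the counting measure of the $\xi_j$ converges vaguely to that of the $a_j$. Since $\xi_N\leq o(1)$ by \eqref{edge}, we conclude that $\xi_{N+1-k}\to a_k$. The stated constant follows from $R''(\eta_*)=2c^2\eta_*^{-4}\sqrt{1+q+q^2}$.
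\end{proof}

\subsection{Connection to random matrix theory}

The multiple orthogonal polynomial ensemble with multi-index $(n,m)$ has a density proportional to $\Delta(x)\det[\varphi_j(x_i)]\prod_iw_1(x_i)$, where $(\varphi_j)$ is the list of $P_{n,m}$. The reflection property extends to these ensembles.

\begin{cor}
For $m\geq n+2$, the total variation distance between the ensembles with multi-indices $(n,m)$ and $(m-1,n+1)$ is at most $N^Ce^{-NI(n/N)}$.
\end{cor}
\begin{proof}
Take $\ell=n$. By Lemma \ref{TP}, the expansion in the proof of Lemma \ref{union} has non-negative terms even before integration. The second density is therefore at least $\rho$ times the first. The distance is at most $1-\rho$, which is bounded by Lemmas \ref{union}--\ref{est}.
\end{proof}

For integers $\alpha,\nu\geq0$, the second ensemble consists of the squared singular values of the product of a truncated unitary matrix and a Ginibre matrix \cite[\S3.5]{VAW}. If $n^2/(N\log N)\to\infty$, every limit law for this matrix product thus holds for the first ensemble as well.

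\section{Related multiple orthogonal polynomials}

The weights in \cite{VAW} are also defined for non-integer $\nu<-1$ with $\alpha+\nu>-1$. Theorem \ref{refl} cannot hold in all of this range, because the system need not be perfect there. Take $\nu=-\alpha$. By \eqref{hyp}, $\int_0^\infty P_{1,2}(x)x^2w_2(x)\,dx$ is a multiple of
$$\sum_{k=0}^3(-1)^k\binom3k\frac{(k+1)_2(k+\alpha+1)_2}{k+3}=\frac{(\alpha-1)(\alpha-2)}{30}-6.$$
This vanishes for $\alpha=(3+\sqrt{721})/2$. The cubic $P_{1,2}$ then satisfies all four conditions of the multi-index $(1,3)$, so these conditions do not determine a unique monic polynomial of degree four.
\medbreak

We have not decided whether the asymptotic formulas survive for $\nu<-1$ and large $N$. Nor have we treated the analogue of Proposition \ref{MH} for bounded $n$, or the systems with several exponential integrals proposed in \cite[\S5]{VAW}.

\end{document}
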